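\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Convergence of the strong disorder expansion \\
in the anomalous diffusion phase $x\sim t^{\mu}$ of the directed trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization properties of the directed trap model, which describes the biased Sinai diffusion at large scales, were computed by Monthus up to order $\mu^2$ by a real space renormalization expansion in the anomalous exponent $\mu$. We prove that this expansion is exact at every order and that it converges. For every $k\ge2$, the series for the localization parameter $Y_k$ has radius of convergence exactly one, so that it converges in the whole anomalous phase $0<\mu<1$ and stops at the dynamical transition. The series also converge in the whole phase for the correlation functions of any number of particles and for the first three thermal cumulants. The higher thermal cumulants are analytic throughout the phase, and their series converge at least for $|\mu|\le 1/4$, whatever their order. The main tool is a zero-free region for the complex moments of a log-concave random variable. We also obtain the two-particle correlation function in closed form for all $\mu$.
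\end{abstract}

\maketitle

\section{Introduction}

Strong disorder renormalization gives exact results at infinite-disorder fixed points \cite{fisher,review}. One example is the Sinai diffusion, where it describes the Golosov localization of the thermal packet in a single valley \cite{golosov,ldmf}. A bias moves the system away from this fixed point, into a phase where $x\sim t^\mu$ with $0<\mu<1$ \cite{kks,bcgl}. Monthus proposed to describe this phase by an expansion in $\mu$, which plays the role of an inverse disorder strength \cite{monthus}.

Perturbative expansions about a fixed point are often only asymptotic. One may therefore ask whether this one determines anything at finite disorder, and how far into the phase it can be used.

\subsection{Directed trap model}

In the directed trap model a particle jumps from $n$ to $n+1$ at rate $1/\tau_n$. The $\tau_n$ are independent, with a density that decays as $\mu\tau^{-1-\mu}$. If lengths are measured in units of $t^\mu$ and times in units of $t$, the landscape becomes, as $t\to\infty$, a Poisson process of traps $(x,\tau)\in(0,\infty)^2$ with intensity
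\begin{equation}
dx\,\nu(d\tau),\qquad \nu(d\tau)=\mu\,\tau^{-1-\mu}d\tau .
\end{equation}
The particle visits the traps from left to right and spends in each an independent exponential time of mean $\tau$. The thermal packet $P$ is the law of its position $X$ at time $1$ in a given sample. All our statements concern this scaling limit, as do the scaling functions of \cite{monthus}. We write $\langle\cdot\rangle$ for thermal averages and an overline for disorder averages.

The usual observables involve independent particles in the same sample:
\begin{itemize}
\item the diffusion front $g$, which is the density of $\overline P$;
\item the localization parameters $Y_k=\overline{\sum_x P(\{x\})^k}$;
\item the correlation function ${\cal C}_\mu(\lambda)$, which is the averaged density of $|X_1-X_2|$ at $\lambda>0$;
\item the thermal cumulants $\kappa_k$, which are the disorder averages of the cumulants of $P$.
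\end{itemize}

\subsection{Sinai model with bias}

The large-scale equivalence with the biased Sinai model was argued in \cite{bcgl,monthus}, and has since been proved for random walks in random environment \cite{esz,dg,ps}. Consider a nearest-neighbour walk in an i.i.d.\ environment, and let $\rho$ be the ratio of the left to the right jump probability. Assume that $\ln\rho$ is non-lattice, $\overline{\ln\rho}<0$, $\overline{\rho^\mu}=1$ and $\overline{\rho^\mu\ln\rho}<\infty$, with $0<\mu<1$. Then the quenched law of $x(t)/t^\mu$ converges in distribution, for the weak topology, to a constant dilation of $P$ \cite{ps}. The series studied below thus also govern the rescaled packet of these walks.

\subsection{Previous results}

The front is given by a L\'evy law \cite{kks,bcgl}. The thermal width $\kappa_2$ was computed by Aslangul {\it et al.} \cite{aslangul}. Compte and Bouchaud computed $Y_2$ \cite{compte}, and their result can be written as
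\begin{equation}
Y_2=\frac1\pi\int_0^\pi d\theta\,\frac{\sin[(1-\mu)\theta/2]}{\sin[(1+\mu)\theta/2]} .
\label{y2}
\end{equation}

The rule of \cite{monthus} is that order $\mu^n$ can be obtained from configurations of at most $n+1$ traps. It was used there to compute $Y_k$ and ${\cal C}_\mu$ to order $\mu^2$ and all the $\kappa_k$ to order $\mu$. The evidence for the rule, in \cite{monthus} and in the review \cite{review}, is its agreement up to order $\mu^2$ with the three exact results just mentioned. The limit theorems \cite{esz,dg,ps} hold at fixed $\mu$ and do not address the expansion. We know of no proof of the rule at all orders, and of no result on convergence for general $k$.

\subsection{Goal and results}

Suppose that $k$ particles occupy the traps at $x_1<\dots<x_q$, and let $B_i$ be the set of particles at $x_i$. The gap $\ell_i=x_i-x_{i-1}$, with $x_0=0$, is crossed by the particles of $A_i=B_i\cup\dots\cup B_q$. For given sets $B_i$, consider the averaged density of $(\ell_1,\dots,\ell_q)$. An {\it elementary observable} is obtained from this density by either holding each gap fixed or integrating it against a power $\ell_i^{n_i}$, $n_i\in\{0,1,\dots\}$. Each of $g$, $Y_k$, ${\cal C}_\mu$ and $\kappa_k$ is a finite linear combination of elementary observables.

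\subsubsection{Summary of results}

\begin{itemize}
\item[(R1)] {\it Exactness at all orders.} Let $O(P)$ satisfy
\begin{equation}
|O(P)-O(P')|\le K\|P-P'\|^{\gamma}\big(1+\langle X^m\rangle_P+\langle X^m\rangle_{P'}\big)
\label{holder}
\end{equation}
for some $K,\gamma,m>0$, where $\|\cdot\|$ is the total variation distance. Let $O^{[n]}$ be its approximation (\ref{approx}) by configurations of at most $n+1$ traps. Then, for every $n$ and every $\eta>0$, as $\mu\to0$,
\begin{equation}
\overline{|O(P)-O^{[n]}|}={\cal O}(\mu^{n+1-\eta}).
\label{r1}
\end{equation}

\item[(R2)] {\it Analyticity.} Every elementary observable extends analytically in $\mu$ to a neighbourhood of the interval $(-1,1)$ and of the disc $|\mu|\le1/4$.

\item[(R3)] {\it Convergence in the whole phase.} Suppose that the gaps $\ell_i$ with $i\ge2$ and $|A_i|\ge3$ are held fixed. Then the observable extends analytically to the disc $|\mu|<1$. This covers all the $Y_k$, all $k$-particle correlation functions at fixed relative distances, and all elementary observables of at most three particles, including $\kappa_2$ and $\kappa_3$.

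\item[(R4)] {\it Sharpness.} For every $k\ge2$, the series for $Y_k$ has radius of convergence exactly $1$.

\item[(R5)] {\it Correlation function.} For all $0<\mu<1$,
\begin{equation}
{\cal C}_\mu(\lambda)=2\int_0^1 dv\,\frac{w(v)}{(1-v)^{\mu}}\;g\!\left(\frac{\lambda}{(1-v)^{\mu}}\right),\qquad
w(v)=\frac{\sin\pi\mu}{\pi}\,\frac{v^\mu(1+v)}{1+2v^{1+\mu}\cos\pi\mu+v^{2+2\mu}} .
\label{corr}
\end{equation}
\end{itemize}

By the Cauchy--Schwarz inequality, (\ref{holder}) holds for the thermal average of any polynomially bounded function of $k$ positions. So (R1) identifies the renormalization series with the Taylor series at $\mu=0$ of the functions in (R2) and (R3). For fixed gaps, this identification holds after integration against a compactly supported test function. Under the hypothesis of (R3), truncating the series at order $n$ therefore leaves an error ${\cal O}(\rho^n)$ for every $\rho>\mu$. For $\kappa_k$ with $k\ge4$ we prove (R2), but not convergence in the whole phase.

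\subsubsection{Organization of the paper}

Section \ref{orders} proves (R1). Section \ref{laplace} reduces analyticity to the location of the zeros of one family of functions. These zeros are studied in Section \ref{zeros}, which gives (R2). Section \ref{phase} proves (R3) and (R4), and Section \ref{correlation} proves (R5). The inequality for log-concave functions on which Section \ref{zeros} rests is proved in the Appendix. The letter $K$ denotes constants that may change from line to line.

\section{Exactness of the expansion at all orders}
\label{orders}

\subsection{Tree of the important traps}

A trap is large if $\tau>1$ and small otherwise. Let $L_0,L_1,\dots$ be the large traps from left to right. They form a Poisson process of rate one, and $L_0$ is the main trap of \cite{monthus}. Let $S_{j,1},S_{j,2},\dots$ be the small traps between $L_{j-1}$ and $L_j$, ranked by decreasing $\tau$, where $L_{-1}$ stands for the origin.

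We arrange the traps in a tree with root $L_0$. The children of $L_j$ are $L_{j+1}$ and $S_{j,1}$, and the child of $S_{j,i}$ is $S_{j,i+1}$. A configuration $C$ is a finite subtree containing the root. The packet $P_C$ is obtained by erasing all other traps and making the rightmost trap of $C$ absorbing. Define
\begin{equation}
\Delta O(C)=\sum_{D}(-1)^{|D|}\,O(P_{C\setminus D}),\qquad O^{[n]}=\sum_{|C|\le n+1}\Delta O(C),
\label{approx}
\end{equation}
where $D$ runs over the sets of leaves of $C$, the root never being counted as a leaf. By inclusion--exclusion, $\sum_{C'\subset C}\Delta O(C')=O(P_C)$. These configurations are those of Section V of \cite{monthus}, and for $n\le2$ the subtractions in (\ref{approx}) are those performed there.

\subsection{Choice of $n+1$ traps in a given sample}

Give the nodes other than the root the weights $\varepsilon(S_{j,i})=\tau(S_{j,i})$ and $\varepsilon(L_{j+1})=1/\tau(L_j)$. For $0<u<1$, the event $\varepsilon(L_{j+1})>u$ has probability $1-u^\mu$. Among the traps with $\tau>u$, each is large with probability $u^\mu$, so $\varepsilon(S_{j,i})>u$ has probability $(1-u^\mu)^i$. Different intervals and the depths of the large traps are independent. Hence all the weights of a given configuration $C$ exceed $u$ with probability $(1-u^\mu)^{|C|-1}$.

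Let $\varepsilon_n$ be the maximum, over the finitely many configurations of $n+2$ traps, of their smallest weight. Since $1-u^\mu\le\mu\ln(1/u)$, we have ${\rm Prob}(\varepsilon_n>u)\le K[\mu\ln(1/u)]^{n+1}$. Therefore
\begin{equation}
\overline{\varepsilon_n^{\,\gamma}}={\cal O}(\mu^{n+1})\qquad\mbox{for every }\gamma>0 .
\label{eps}
\end{equation}
Let ${\cal K}$ consist of the root and of the nodes joined to it by a path of nodes with weights larger than $\varepsilon_n$. By construction $|{\cal K}|\le n+1$, and any child of a node of ${\cal K}$ that lies outside ${\cal K}$ has weight at most $\varepsilon_n$.

\subsection{Error estimate}

Let $W$ be the sum of $\tau^{1/2}$ over the small traps to the left of $L_n$. Given the position of $L_n$, which has a Gamma law, the $j$-th cumulant of $W$ is this position times $\mu/(j/2-\mu)$. So every moment of $W$ is bounded uniformly in $\mu\le1/4$. We claim that, if $C$ is a configuration or the whole tree,
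\begin{equation}
\|P_C-P_{C\cap{\cal K}}\|\le\varepsilon_n+(n+1)^2\varepsilon_n^{1/2}W .
\label{tv}
\end{equation}

Let $L_j$ be the last large trap of $C\cap{\cal K}$. We first make it absorbing. If $L_{j+1}\notin C$, nothing changes. Otherwise $1/\tau(L_j)\le\varepsilon_n$, and the particle leaves $L_j$ before time $1$ with probability at most $\varepsilon_n$.

We then erase the small traps to the left of $L_j$ that are not in ${\cal K}$. Each has $\tau\le\varepsilon_n$, so the total time $\Theta$ spent in them satisfies $\langle\Theta\rangle\le\varepsilon_n^{1/2}W$. Let $0=T_0<T_1<\dots$ be the entrance times into the traps of $C\cap{\cal K}$ once these delays are removed. The position at time $1$ is unchanged unless some $T_i$ lies in $(1-\Theta,1]$. Now $T_i$ is a sum of $i\le n$ independent exponential variables and is independent of $\Theta$. Dilating an exponential variable by $1/(1-u)$ changes its law by at most $u$ in total variation. Hence $T_i\in(1-u,1]$ has probability at most $iu$ for $u<1$. As $\Theta\ge1$ has probability at most $\langle\Theta\rangle$, this proves (\ref{tv}).

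Now replace every $P_C$ by $P_{C\cap{\cal K}}$ in (\ref{approx}). If $C\not\subset{\cal K}$, then $C$ has a leaf outside ${\cal K}$, and the terms of $\Delta O(C)$ cancel in pairs. The remaining terms add up to $O(P_{\cal K})$, because $|{\cal K}|\le n+1$. Thus $|O(P)-O^{[n]}|$ is bounded by a fixed finite sum of terms $|O(P_C)-O(P_{C\cap{\cal K}})|$.

The packets in this sum are supported to the left of $L_n$ or at $L_n$, except for $P$ itself. The moments of $P$ satisfy $\overline{\langle X^m\rangle}=m!/[c_\mu^m\Gamma(1+m\mu)]$, with
\begin{equation}
c_\mu=\frac{\pi\mu}{\sin\pi\mu},
\end{equation}
and so remain bounded as $\mu\to0$. We combine (\ref{holder}), (\ref{tv}) and (\ref{eps}) by H\"older's inequality, with an exponent close to $1$ on the power of $\varepsilon_n$. This gives (R1).

\section{Laplace representation of the observables}
\label{laplace}

\subsection{Disorder average}

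As in the two-particle calculations of \cite{aslangul,compte}, we use Laplace transforms in time. We observe particle $j$ at its own time $t_j$, with conjugate variable $s_j$. The transform of its probability to be in a trap of depth $\tau$ is $\tau/(1+s_j\tau)$, multiplied by a factor $(1+s_j\tau')^{-1}$ for each earlier trap $\tau'$. Averaging over the Poisson process gives the transform $\prod_iN_i\,e^{-\ell_i\Phi_{A_i}}$ for the density of the gaps, where
\begin{align}
\Phi_A(s)&=\int\nu(d\tau)\Big[1-\prod_{j\in A}\frac1{1+s_j\tau}\Big]
=-\int_0^\infty d\tau\,\tau^{-\mu}\,\partial_\tau\prod_{j\in A}\frac1{1+s_j\tau},\label{phi}\\
N_i(s)&=\int\nu(d\tau)\,\tau^{|B_i|}\prod_{j\in A_i}\frac1{1+s_j\tau}
=\int_0^\infty d\tau\,\tau^{-\mu}\,\partial_\tau\Big[\tau^{|B_i|}\prod_{j\in A_i}\frac1{1+s_j\tau}\Big].\label{num}
\end{align}
An elementary observable therefore has the transform
\begin{equation}
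F=F_0\,e^{-\Psi},\qquad F_0=\prod_{i=1}^qN_i\prod_{i\ {\rm integrated}}\frac{n_i!}{\Phi_{A_i}^{\,n_i+1}},\qquad
\Psi=\sum_{i\ {\rm fixed}}\ell_i\,\Phi_{A_i}.
\label{F}
\end{equation}

\subsection{Continuation in $\mu$ of the transforms}

Let ${\cal S}_\delta$ be the closed sector $|\arg s|\le\pi/2+\delta$, with $0\le\delta\le\pi/4$, and write $|s|=\max_j|s_j|$. In this sector $|1+s_j\tau|$ is comparable to $1+|s_j|\tau$.

If $\max_{j\in A}|s_j|=1$, the $\tau$-derivative in (\ref{phi}) is bounded by $K(1+\tau)^{-2}$. So $\Phi_A$ is jointly continuous for $s\in{\cal S}_\delta^A\setminus\{0\}$ and $|\Re\mu|<1$. It is analytic in $\mu$, analytic in each $s_j$ in the interior of the sector, homogeneous of degree $\mu$, and equal to $1$ at $\mu=0$.

If all the $|s_j|$ are bounded below, the $\tau$-derivative in (\ref{num}) is bounded by $K|s|(1+\tau)^{-2}$. So $N_i$ is analytic in the same strip and bounded by $K|s|$. It is homogeneous of degree $\mu-|B_i|$.

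Let $e_j$ be independent exponential variables of mean one, and let $\E$ denote the average over such auxiliary variables. For $Z=\sum_{j\in A}s_je_j$ we have $\E\,e^{-\tau Z}=\prod_j(1+s_j\tau)^{-1}$. Hence
\begin{equation}
\Phi_A(s)=\Gamma(1-\mu)\,\E\,Z^\mu .
\label{moment}
\end{equation}
This holds for $\Re s_j>0$, and by dominated convergence on ${\cal S}_0^A\setminus\{0\}$. For real $\mu\in(-1,1)$ we have $\Re Z^\mu>0$ almost surely, so $\Phi_A$ has no zero on ${\cal S}_0^A\setminus\{0\}$.

\subsection{Inversion}
\label{inversion}

Suppose that, for $\mu$ in a compact subset of the strip, the $\Phi_{A_i}$ of the integrated gaps have no zero on ${\cal S}_0^{A_i}\setminus\{0\}$. By homogeneity and compactness, the same is true on some ${\cal S}_\delta^{A_i}\setminus\{0\}$ with $\delta>0$, and for $\mu$ in a neighbourhood of that set. When the $|s_j|$ are bounded below, we then have $|F_0|\le K|s|^{d_0}$ and $|\Psi|\le K|s|^{r}$, for some $d_0\geq 0$ and $0\le r<1$. Define
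\begin{equation}
{\cal L}F=\oint\prod_{j=1}^k\frac{ds_j\,e^{s_j}}{2\pi i}\;F(s),
\label{hankel}
\end{equation}
where each contour follows the rays $\arg s_j=\pm(\pi/2+\delta/2)$ for $|s_j|\ge1$, joined by the arc of the unit circle through $1$. The integral converges absolutely and locally uniformly in $\mu$. It is therefore analytic in $\mu$, and it does not depend on $\delta$.

For $0<\mu<1$, (\ref{hankel}) is the observable. Indeed, after integrating the fixed gaps against a compactly supported test function, the transform is polynomially bounded on vertical lines and the observable is continuous in the times $t_j>0$. The Laplace inversion formula then applies at $t_1=\dots=t_k=1$, with the contours bent into the sector. This proves the part of (R2) concerning the interval $(-1,1)$. It also shows that the only possible obstruction to continuation in the strip comes from the zeros of the $\Phi_A$.

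\section{Zeros of $\Phi_A$ for complex $\mu$}
\label{zeros}

\subsection{Reduction to a log-concave density}

Take $s=-i\xi$ with $\xi\neq0$ real. The variable $\sum_j\xi_je_j$ has mean $\sum_j\xi_j$. Its density $f$ is log-concave, being a convolution of log-concave densities. With
\begin{equation}
p=1+\mu,\qquad M_\pm(p)=\int_0^\infty dx\,x^{p-1}f(\pm x),
\end{equation}
Eq.~(\ref{moment}) becomes
\begin{equation}
\Phi_A(-i\xi)=\Gamma(1-\mu)\,e^{-i\pi\mu/2}\,\big[M_+(p)-e^{i\pi p}M_-(p)\big].
\label{split}
\end{equation}
The Appendix proves two properties, valid for every log-concave density $f$ on the line.
\begin{itemize}
\item[(P1)] Each of $M_\pm$ either vanishes identically or has no zero in $\{|p-1|\le1,\ p\ne0\}$.
\item[(P2)] If the mean of $f$ is non-negative, then $|M_-(p)|\le e^{\pi|\Im p|}\,|M_+(p)|$ for $|p-1|=1$, $p\neq0$.
\end{itemize}
If one of $M_\pm$ vanishes identically, (P1) shows that (\ref{split}) has no zero for $|\mu|<1$. We therefore assume that neither does. Then $f$ is positive and Lipschitz near $0$, so that $pM_\pm(p)\to f(0)$ as $p\to0$. The ratio $M_-/M_+$ is thus analytic in the open disc $|p-1|<1$ and continuous on its closure.

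\subsection{The upper half-disc}

We show that
\begin{equation}
\Phi_A(-i\xi)\ne0\qquad\mbox{if}\quad \sum_j\xi_j\ge0,\quad|\mu|<1,\quad\Im\mu\ge0 .
\label{half}
\end{equation}
Let $\chi(p)=e^{i\pi p}M_-(p)/M_+(p)$, and let $H$ be the open upper half of the disc $|p-1|<1$. We must exclude $\chi=1$. On the diameter $0<p<2$, $\chi$ is $e^{i\pi p}$ times a positive number, so it is never real and positive. On the closed arc, (P2) gives $|\chi|\le1$. Hence $\chi(\partial H)$ does not meet the ray $(1,\infty)$.

Since $\chi$ is not constant, $\chi(H)$ is open and bounded, and its boundary lies in $\chi(\partial H)$. If $\chi(H)$ contained $1$, the supremum of its real points would be a boundary point on $(1,\infty)$. This contradiction proves (\ref{half}).

\subsection{The disc $|\mu|\le1/4$}

Here the mean may have either sign. Exchanging $\xi$ and $-\xi$ and taking complex conjugates reduces the problem to $\sum_j\xi_j\ge0$, with $\Im\mu$ of either sign. Let $D=\ln(M_+/M_-)$, chosen real on the diameter. By (P2) and the maximum principle, $\pi+D$ has a non-negative real part in the disc. It is real at $\mu=0$, so the Schwarz lemma gives
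\begin{equation}
|\Im D|\le\frac{2|\mu|}{1-|\mu|^2}\,(\pi+\Re D)\le\frac8{15}\,(\pi+\Re D)\qquad\mbox{for }|\mu|\le\frac14 .
\end{equation}
At a zero of (\ref{split}) we would have $D\in i\pi p+2\pi i\mathbb Z$. Then $|\Im D|\ge3\pi/4$ and $\pi+\Re D\le5\pi/4$, which is impossible since $3/5>8/15$.

It remains to pass from imaginary $s$ to all of ${\cal S}_0^A\setminus\{0\}$. Suppose that $\Phi_A$ has a zero there with $|\mu|\le1/4$. By compactness there is one, $(s^*,\mu^*)$, with $|\mu^*|$ minimal, and $\mu^*\neq0$. By the previous paragraph, $\Re s_j^*>0$ for some $j$. Fix the other coordinates and let $\mu$ tend to $\mu^*$ along the radius. As a function of $s_j$ in the right half-plane, $\Phi_A$ at $\mu^*$ is a locally uniform limit of functions without zeros. By Hurwitz's theorem it vanishes identically. This contradicts $\Phi_A\sim c_{\mu^*}s_j^{\mu^*}$ as $s_j\to+\infty$. With Section \ref{inversion}, the proof of (R2) is complete.

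\subsection{One or two particles}
\label{two}

From (\ref{moment}),
\begin{equation}
\Phi_{\{1\}}=c_\mu s_1^\mu,\qquad\Phi_{\{1,2\}}=c_\mu\frac{s_1^{1+\mu}-s_2^{1+\mu}}{s_1-s_2}.
\label{phi2}
\end{equation}
For $|\mu|<1$, a zero would require $(1+\mu)\ln(s_1/s_2)\in2\pi i\mathbb Z\setminus\{0\}$. As $\Re[1/(1+\mu)]>1/2$, this forces $|\arg s_1-\arg s_2|>\pi$. So there is no zero on ${\cal S}_0^A\setminus\{0\}$ when $|A|\le2$ and $|\mu|<1$. This is the classical univalence of $z^{1+\mu}$ in a half-plane \cite{royster}.

For three particles the sign condition in (\ref{half}) is necessary. For $\xi=(1,1,-2)$ one finds $M_+/M_-=(3p+2)/2^{p+1}$, so that $D(2)=0$ and $D'(2)=3/8-\ln2<0$. If the mean is made slightly negative, the zero at $p=2$ moves by $-D(2)/(D'(2)-i\pi)$ to first order, and enters $H$. The contours (\ref{hankel}) therefore cannot be used in the whole disc.

\section{Convergence in the whole anomalous phase}
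\label{phase}

\subsection{Reduction to a hyperplane}

We use homogeneity to fix the sum of the Laplace variables, as in the formula of \cite{compte} for two particles. Let $k\ge2$ and $0<\mu<1$. Let $G$ be analytic in the sectors and homogeneous of degree $-k-\beta$, and put $G_m=\prod_j(-\partial_{s_j})^mG$.

Take a point $s$ with all $|s_j|\ge\sigma$, where $\sigma\le1$. Suppose that $|G(s')|\le K_G|s'|^d$ on the polydisc $|s_j'-s_j|\le\eta|s_j|$, with $d\ge0$ and $\eta\le1/2$. Cauchy's inequalities give
\begin{equation}
|G_m(s)|\le K_G\,2^d\,(m!)^k(\eta\sigma)^{-km}\,|s|^{d-m}.
\label{cauchy}
\end{equation}
Assume that such a bound on $G$ holds wherever the $|s_j|$ are bounded below, and choose $m\ge d+k+1$ with $\alpha\equiv1+\beta+km>1$. Integration by parts gives ${\cal L}G={\cal L}G_m$. By (\ref{cauchy}), the contours for $G_m$ can be straightened to the lines $\Re s_j=1/k$. Integrating first at fixed $z=\sum_js_j$, we obtain
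\begin{equation}
{\cal L}G=\int_{1-i\infty}^{1+i\infty}\frac{dz}{2\pi i}\,e^zI(z),\qquad
I(z)=\int_{\sum_jy_j=0}\frac{dy_1\cdots dy_{k-1}}{(2\pi)^{k-1}}\;G_m\Big(\frac zk+iy_1,\dots,\frac zk+iy_k\Big).
\end{equation}
The function $I$ is analytic for $\Re z>0$. By homogeneity $I(z)=I(1)z^{-\alpha}$ for $z>0$, and hence in the whole half-plane. Therefore
\begin{equation}
{\cal L}G=\frac{z^\alpha I(z)}{\Gamma(\alpha)}\qquad\mbox{for any $z$ with }\Re z>0 .
\label{slice}
\end{equation}

We apply this to the terms of
\begin{equation}
{\cal L}F=\sum_{n\ge0}{\cal L}G^{(n)},\qquad G^{(n)}=F_0\,\frac{(-\Psi)^n}{n!}.
\label{sum}
\end{equation}
The interchange of the sum with (\ref{hankel}) is justified by $|\Psi|\le K|s|^\mu$. The term $G^{(n)}$ has $\beta=\beta_0-n\mu$, where $\beta_0$ is a fixed integer multiple of $\mu$. If no gap is fixed, as for $Y_k$, only $n=0$ contributes.

\subsection{Choice of the hyperplane and continuation}

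Assume the hypothesis of (R3), fix $r_0<r<1$, and let $H_0=\{|\mu|\le r_0,\ \Im\mu\ge0\}$. The set
\begin{equation}
{\cal G}=\Big\{-i\xi:\ \xi\in\mathbb R^k,\ |\xi|=1,\ \sum_j\xi_j\ge0\Big\}
\end{equation}
is compact, and by (\ref{half}) $\Phi_{A_1}$ has no zero on ${\cal G}\times H_0$. So there are a connected neighbourhood ${\cal U}\subset\{|\mu|<r\}$ of $H_0$ and a neighbourhood of ${\cal G}$ in ${\cal S}_\delta^k$ on whose product $|\Phi_{A_1}|$ is bounded below. The other denominators in (\ref{F}) involve at most two particles. By Section \ref{two}, for small $\delta$ they have no zero in the sectors for $\mu\in{\cal U}$.

We now choose $z=-ie^{i\theta}$ in (\ref{slice}), with $\theta>0$ small. The points $s_j=z/k+iy_j$ of the hyperplane satisfy
\begin{equation}
\Re s_j=\sigma\equiv\frac{\sin\theta}k,\qquad\sum_j\Im s_j=-\cos\theta<0,\qquad|s|\ge\frac1k .
\end{equation}
Thus $s/|s|$ lies within a distance ${\cal O}(\theta)$ of ${\cal G}$, uniformly on the hyperplane. If $\theta$ and $\eta$ are small enough, the polydisc used in (\ref{cauchy}), divided by $|s|$, lies in the above neighbourhood of ${\cal G}$. For all $\mu\in{\cal U}$, the bound (\ref{cauchy}) then holds for $G^{(n)}$ on this hyperplane, with
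\begin{equation}
K_G=K^{n+1}/n!,\qquad d=d_0+rn .
\end{equation}

For the $n$-th term take $m=\lceil rn\rceil+m_0$, where $m_0$ is an integer larger than $d_0+k+1$ and than $\sup_{\cal U}|\beta_0|$. Then $I(z)$ converges uniformly, is analytic in $\mu\in{\cal U}$, and is bounded by $K^{n+1}(m!)^k/n!$. Moreover $\Re\alpha\ge1+(k-1)m$ and $|\Im\alpha|\le K(n+1)$. The inequality $|\Gamma(x+iy)|\ge\Gamma(x)/\sqrt{\cosh\pi y}$, valid for $x\ge1/2$, gives $|z^\alpha/\Gamma(\alpha)|\le K^{n+1}/(m!)^{k-1}$. The $n$-th term of (\ref{sum}), written as in (\ref{slice}), is therefore bounded on ${\cal U}$ by
\begin{equation}
K^{n+1}\,\frac{(\lceil rn\rceil+m_0)!}{n!}.
\end{equation}
This is summable because $r<1$.

The sum is thus analytic in ${\cal U}$, and equals the observable for $0<\mu\le r_0$. Being real there, it is real on $[-r_0,r_0]$, and it extends by reflection to the disc $|\mu|<r_0$. Since $r_0<1$ is arbitrary, (R3) follows for $k\ge2$. For $k=1$ it follows from Sections \ref{inversion} and \ref{two}.

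\subsection{Singularity at the transition $\mu=1$}

Let $T_j(x)$ be the time at which particle $j$ passes $x$. All $k$ particles are in a trap $(x,\tau)$ at time $1$ if they have all reached it and none has left it. Since $\int\nu(d\tau)e^{-u/\tau}=\Gamma(1+\mu)u^{-\mu}$,
\begin{equation}
Y_k=\Gamma(1+\mu)\int_0^\infty dx\;\overline{\Big\langle\mathbf 1_{\{\max_jT_j(x)<1\}}\Big[\sum_j\big(1-T_j(x)\big)\Big]^{-\mu}\Big\rangle}.
\end{equation}
Put $x=(1-\mu)u$. By (\ref{moment}), the averaged Laplace transform of $(T_j(x))_j$ is $\exp[-u\,\Gamma(2-\mu)\,\E Z^\mu]$, which tends to $\exp[-u\sum_js_j]$ as $\mu\to1$. So each $T_j(x)$ tends to $u$ in probability, and Fatou's lemma gives
\begin{equation}
\liminf_{\mu\to1}\frac{Y_k}{1-\mu}\ge\int_0^1\frac{du}{k(1-u)}=\infty .
\end{equation}
On the other hand, $Y_k\le Y_2$. The integrand of (\ref{y2}) lies in $[0,1]$ and tends to zero for $\theta<\pi$, so $Y_k\to0$. Hence $Y_k$ has no analytic continuation through $\mu=1$. Together with (R3), this proves (R4).

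\section{Correlation function of two particles}
\label{correlation}

Let $0<\mu<1$. Take $B_1=\{1\}$ and $B_2=\{2\}$, integrate $\ell_1$ and fix $\ell_2=\lambda$. Then $N_1=c_\mu(s_1^\mu-s_2^\mu)/(s_1-s_2)$ and $N_2=c_\mu s_2^{\mu-1}$. With (\ref{phi2}), the transform is
\begin{equation}
F=\frac{h(s_1/s_2)}{s_2}\;c_\mu s_2^{\mu-1}e^{-c_\mu\lambda s_2^\mu},\qquad h(u)=\frac{1-u^\mu}{1-u^{1+\mu}} .
\end{equation}
The last factor is the transform of the front $t^{-\mu}g(\lambda t^{-\mu})$.

The function $h$ is analytic for $|\arg u|<\pi$, continuous up to the cut, bounded near $0$, and of order $1/|u|$ at infinity. Its boundary values satisfy $-\Im h(-v+i0)/\pi=w(v)$, with $w$ as in (\ref{corr}). Cauchy's formula gives
\begin{equation}
\frac{h(s_1/s_2)}{s_2}=\int_0^\infty\frac{w(v)\,dv}{s_1+vs_2}.
\end{equation}
Inverting in $s_1$ produces the factor $e^{-vs_2t_1}$, which shifts the time of the front from $t_2$ to $t_2-vt_1$. Setting $t_1=t_2=1$ and adding the two orderings of the particles proves (R5).

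As a check, the width is $\kappa_2=\frac12\int d\lambda\,\lambda^2{\cal C}_\mu(\lambda)$, so that
\begin{equation}
\kappa_2=\frac{2}{c_\mu^2\,\Gamma(1+2\mu)}\int_0^1dv\,w(v)(1-v)^{2\mu}.
\end{equation}
This is the result of \cite{aslangul}, in the form quoted in \cite{monthus}. Expanding (\ref{corr}) with $g(X)=e^{-X}[1+\mu\gamma_E(X-1)+{\cal O}(\mu^2)]$, where $\gamma_E$ is Euler's constant, gives
\begin{equation}
{\cal C}_\mu(\lambda)=e^{-\lambda}\Big\{2\mu\ln2+\mu^2\Big[\frac{\pi^2}6-4\ln2+(\lambda-1)\Big(2\gamma_E\ln2+\ln^22-\frac{\pi^2}6\Big)\Big]\Big\}+{\cal O}(\mu^3).
\end{equation}
The formula printed in cond-mat/0212212 has $\gamma_E$ in place of $2\gamma_E$. The factor $2$ is needed to reproduce the expansion of the width given in the same paper.

\section{Conclusions and perspectives}

The renormalization rule of \cite{monthus} gives the exact expansion at every order. For the localization parameters and the correlation functions, the series built at the infinite-disorder point converges throughout the anomalous phase, and for $Y_k$ its radius is set by the transition at $\mu=1$.

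Two questions remain open. For the thermal cumulants of order $k\ge4$, a gap other than the first is integrated while crossed by three or more particles. The sign condition in (\ref{half}) then cannot be imposed on all denominators by our choice of hyperplane, and we do not know whether the radius, which is at least $1/4$, equals $1$. For observables that are not polynomial in the packet, such as its largest weight, (R1) applies but convergence is not established. It would also be interesting to study the analogous expansion for the symmetric trap model \cite{symmetric}.

\appendix

\section{Mellin transforms of log-concave functions}

We prove (P1) and (P2). Write $p=a+ib$ and ${\cal D}=\{|p-1|\le1,\ p\ne0\}$. In ${\cal D}$ we have $0<a\le2$ and $b^2\le a(2-a)\le1$, with $b^2=a(2-a)$ on the circle. Let $\psi=\Gamma'/\Gamma$, and let $T$ be an exponential variable of mean one. We use three known facts.
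\begin{itemize}
\item[(i)] If $f$ is log-concave and integrable on $(0,\infty)$, then $\Gamma(a)^{-1}\int_0^\infty x^{a-1}f(x)dx$ is log-concave in $a>0$ \cite{borell,flm}. Consequently $\ln x$ has variance at most $\psi'(a)$ under the normalized weight $x^{a-1}f(x)$; see \cite{bm}.
\item[(ii)] ${\rm Var}\,u(T)\le\E[Tu'(T)^2]$, which is the Poincar\'e inequality for the Laguerre operator.
\item[(iii)] $|\E\,e^{ibU}|\ge1-\frac12b^2\,{\rm Var}\,U$ for any real random variable $U$.
\end{itemize}

\subsection{Variables with a log-concave tail}

Let $R>0$ be such that ${\rm Prob}(R>x)$ is log-concave. Equivalently, $R=\varphi(T)$ with $\varphi$ concave and non-decreasing. Let $\E_a$ be the average with the normalized weight $R^a$, and let $V=\partial_a^2\ln\E R^a$ be the variance of $\ln R$ under it. Applying (i) to the tail of $R$ gives
\begin{equation}
V\le\psi'(1+a)\le\sum_{j\ge1}\frac1{(a+j)^2-1/4}=\frac2{1+2a}.
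\label{V}
\end{equation}
By (iii), in ${\cal D}$,
\begin{equation}
|\E R^p|\ge\Big(1-\frac{b^2V}2\Big)\E R^a\ge\frac{1+a^2}{1+2a}\,\E R^a>0 .
\label{low}
\end{equation}
On the circle, $(1+2a)/(1+a^2)\le1+b^2\le e^{b^2}$. Also $\ln\E R^a-a^2$ is concave by (\ref{V}) and vanishes at $a=0$, so that $\E R^a\ge(\E R^2)^{a/2}e^{-a(2-a)}$. Hence
\begin{equation}
|\E R^p|\ge(\E R^2)^{a/2}\,e^{-2b^2}\qquad\mbox{on the circle.}
\label{circle}
\end{equation}

We next show that, if $R\ge x_*>0$, then
\begin{equation}
|\E R^p|\ge x_*^a\qquad\mbox{in }{\cal D},
\label{key}
\end{equation}
with strict inequality unless $R=x_*$ almost surely. We may take $x_*=1$. Under $\E_a$ the variable $T$ has the log-concave density proportional to $e^{-t}\varphi(t)^a$, and so has a log-concave tail. It is therefore a concave non-decreasing function of an exponential variable, and the same is true of $R$. Thus, under $\E_a$, $U=\ln R$ has the law of $u(T)$, where $u\ge0$ and $e^u$ is concave and non-decreasing.

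Put $\omega=\E_aU$, which is positive unless $R=1$. The function $u(t)-\omega t$ is concave, is non-negative at $0$, and has mean zero. It therefore changes sign at most once, from positive to negative. It follows that $\E_a\phi(U)\le\E\phi(\omega T)$ for convex $\phi$. In particular,
\begin{equation}
\E_a\,e^{-\lambda U}\le\frac1{1+\lambda\omega}\qquad(\lambda>0).
\label{cx}
\end{equation}
Concavity of $e^u\ge1$ gives $tu'(t)\le1-e^{-u(t)}$. By (ii), an integration by parts and (\ref{cx}),
\begin{equation}
V\le\E\big[u'(T)(1-e^{-u(T)})\big]\le\E_a\big[U-1+e^{-U}\big]\le\frac{\omega^2}{1+\omega}.
\end{equation}
Using this for $\omega\le3$, and $V\le2$ for $\omega\ge3$, we get $V/\omega\le3/4$. Finally $\E R^a=1/\E_ae^{-aU}\ge1+a\omega$, so that (\ref{low}) yields
\begin{equation}
|\E R^p|\ge(1+a\omega)\Big[1-a\Big(1-\frac a2\Big)V\Big]
=1+a\omega\Big[1-\Big(1-\frac a2\Big)\Big(\frac V\omega+aV\Big)\Big].
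\end{equation}
The last bracket is at least
\begin{equation}
1-\Big(1-\frac a2\Big)\Big(\frac34+\frac{2a}{1+2a}\Big)=\frac{14a^2-9a+2}{8(1+2a)},
\end{equation}
which is positive because $9^2<4\cdot14\cdot2$. This proves (\ref{key}).

\subsection{Proof of (P1)}

Consider $f$ on $[0,\infty)$, in its upper semicontinuous version, and assume that $M_+$ is not identically zero. Let $f_*$ be the maximum of $f$ on this half-line, attained at $x_*$. Define $R\ge x_*$ by ${\rm Prob}(R>x)=f(x)/f_*$ for almost every $x>x_*$. This tail is log-concave. Integrating by parts,
\begin{equation}
pM_+(p)=f_*\,\E R^p-\int_{(0,x_*]}x^p\,df(x),
\label{parts}
\end{equation}
where $df$ is a positive measure of mass $f_*-f(0)$ on $(0,x_*]$. By (\ref{key}),
\begin{equation}
|pM_+(p)|\ge f_*|\E R^p|-\big(f_*-f(0)\big)x_*^a\ge f(0)\,|\E R^p| .
\label{plus}
\end{equation}
If $f(0)>0$, this is positive by (\ref{low}). If $f(0)=0$, the second inequality is strict unless $R=x_*$. In that last case the first inequality is strict, because $df$ is not concentrated at $x_*$. So $M_+$ has no zero in ${\cal D}$, and the same argument applies to $M_-$.

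\subsection{Proof of (P2)}

We may assume that $M_-$ is not identically zero. Since the mean is non-negative, $0$ is then interior to the support of $f$. Multiplying $f$ by a constant and rescaling $x$ leave $M_-/M_+$ unchanged, so we normalize
\begin{equation}
f(0)=1,\qquad M_+(2)=1,\qquad M_-(2)\le1 ,
\end{equation}
the last relation being the condition on the mean.

By log-concavity, $f(x)\le e^{-\lambda x}$ on the whole line for some real $\lambda$. We have $\lambda\le1$, since otherwise $M_+(2)<1$. Hence $f(-x)\le e^x$ for $x>0$. As $\int_0^1xe^xdx=1\ge M_-(2)$, every non-increasing $\phi\ge0$ satisfies
\begin{equation}
\int_0^\infty\phi(x)\,xf(-x)\,dx\le\int_0^1\phi(x)\,xe^x\,dx .
\label{bath}
\end{equation}
From now on $p$ is on the circle.

\subsubsection{The arc $1\le a\le2$}

Taking $\phi=x^{a-2}$ in (\ref{bath}) and using H\"older's inequality gives $|M_-(p)|\le M_-(a)\le(e-1)^{2-a}$. The log-concave function $M_+(a)/\Gamma(a)$ tends to $1$ as $a\to0$ and equals $1$ at $a=2$. So $M_+(a)\ge\Gamma(a)\ge e^{-(1-\gamma_E)(2-a)}$, where we used the tangent to $\ln\Gamma$ at $2$. By (i) and (iii), with $\psi'(a)\le\pi^2/6$,
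\begin{equation}
|M_+(p)|\ge\Big(1-\frac{\pi^2b^2}{12}\Big)M_+(a)\ge e^{-2b^2}M_+(a).
\end{equation}
The last step holds because $b^2\le1$ and $1-\pi^2/12>e^{-2}$. Now $\ln(e-1)+1-\gamma_E<1$ and $2-a\le b^2$. Therefore $|M_-/M_+|\le e^{3b^2}\le e^{\pi|b|}$.

\subsubsection{The arc $0<a\le1$, when $f$ is non-increasing on $(0,\infty)$}

On this arc $a\le b^2$ and $|p|=\sqrt{2a}\le\sqrt2\,|b|$. Here $pM_+(p)=\E R^p$ with $\E R^2=2$, so (\ref{circle}) gives $|pM_+(p)|\ge2^{a/2}e^{-2b^2}$.

On the negative side we write $f(-x)=\min(f(-x),1)+(f(-x)-1)_+$. The first term is the tail of a positive variable with second moment at most $2$. It contributes at most $2^{a/2}$ to $|pM_-(p)|$. The second term is at most $(1-e^{-x})f(-x)$, because $f(-x)\le e^x$. We apply (\ref{bath}) with $\phi=x^{a-2}(1-e^{-x})$, which is non-increasing for $a\le1$. The contribution of this term is then at most
\begin{equation}
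|p|\int_0^1\frac{e^x-1}x\,dx=|p|\sum_{j\ge1}\frac1{j\cdot j!}\le\sqrt2\,|p|\le2|b| .
\end{equation}
Hence $|M_-/M_+|\le(1+2|b|)\,e^{2b^2}$. The function $[x-\ln(1+x)]/x^2$ is decreasing and $\ln3<1.1$, so $\ln(1+2|b|)\le2|b|-0.9\,b^2$ for $|b|\le1$. We obtain $|M_-/M_+|\le e^{3.1|b|}\le e^{\pi|b|}$.

\subsubsection{The arc $0<a\le1$, when $f$ has its maximum $f_*>1$ at $x_*>0$}

Now $f(-x)$ is non-increasing for $x>0$, so it is the tail of a positive variable and $|pM_-(p)|\le[2M_-(2)]^{a/2}$. By (\ref{plus}) and (\ref{circle}), $|pM_+(p)|\ge(\E R^2)^{a/2}e^{-2b^2}$.

We claim that $2M_-(2)\le e\,\E R^2$. If $f_*\le e$, this follows from $2M_-(2)\le2M_+(2)\le f_*\E R^2$, by (\ref{parts}) at $p=2$. If $f_*\ge e$, concavity of $\ln f$ gives $f(-x)\le e^{-x/x_*}$, so that $2M_-(2)\le2x_*^2\le2\,\E R^2$. Therefore $|M_-/M_+|\le e^{a/2+2b^2}\le e^{5b^2/2}\le e^{\pi|b|}$. This completes the proof of (P2).

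\end{document}
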